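# A short proof of the law of large numbers for random walks on attractive dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen and Heydenreich proved a strong law of large numbers for a random walk driven by an attractive particle system on $\mathbb Z^d$ started from a constant configuration. We give an elementary proof of their theorem in full generality. It uses no coupling of walks, no graphical representation and no ergodic theorem. It rests on the fact that the two step operators of the walk commute, and on a telescoping sum of variances.

## 1. The theorem

Let $\Omega=\{0,1\}^{\mathbb Z^d}$, $d\ge1$, carry the coordinatewise order, and let $\bar0,\bar1$ be the constant configurations. Throughout, "increasing" is meant in the weak sense and $|\cdot|$ is the Euclidean norm.

The *environment* $(\xi_t)_{t\ge0}$ is a càdlàg Markov process on $\Omega$ whose semigroup $(P_t)$ commutes with translations. It is *attractive* if $P_tg$ is increasing for every $t\geq 0$ and every bounded measurable increasing $g$.

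Given the environment, the *walk* $(W_t)$ starts at $0$ and jumps from $x$ to $x+z$ at rate $\alpha(\xi_t(x),z)\geq 0$. We assume only that $\sum_z|z|\,\alpha(i,z)<\infty$ for $i=0,1$, and we put
$$u_i=\sum_z z\,\alpha(i,z).$$

**Theorem.** *Let the environment be attractive and start from $\bar i$, where $i\in\{0,1\}$. Then there is a constant $\rho_i\in[0,1]$ such that*
$$\frac{W_t}{t}\longrightarrow \rho_iu_1+(1-\rho_i)u_0\qquad\text{almost surely and in }L^1 .$$

This contains the main theorem of Bethuelsen and Heydenreich [3, Theorem 1.1]. They assume a graphical representation that couples the processes $\xi^\eta$, started from all configurations $\eta$, so that $\eta\le\eta'$ implies $\xi^\eta_t\le\xi_t^{\eta'}$. Taking expectations in $g(\xi_t^\eta)\le g(\xi_t^{\eta'})$ shows that such an environment is attractive. As in [3], there is no assumption of mixing, ellipticity, finite range or second moments.

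### Previous work

Laws of large numbers for such walks are known under uniform mixing assumptions [1, 13] and for the contact process [8, 2]. In dimension one they are also known under decoupling conditions [4, 5]. These results do not contain the theorem above. To my knowledge, the proof in [3] is the only one in this generality. It has four parts.

1. The walk is built from two stacks of steps, one read on occupied sites and one on vacant sites. This makes the number of occupied sites seen by the walk pathwise monotone in the environment. The same coupling was used for static environments by Holmes and Salisbury [9, Theorem 4.1], and again recently in [10].
2. Random space-time shifts of the graphical representation, together with random shifts of the stacks, define a two-parameter array of restarted walks.
3. Subadditivity, stationarity and independence properties of this array are checked, and Liggett's version of the subadditive ergodic theorem [12] is applied.
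4. The limit is transferred from the count to the position.

### What is new

We keep from [3] the idea of counting occupied sites and comparing with a restart from $\bar1$. The new points are that a single comparison *in law* suffices, and that it follows in a few lines from the commutation of two convolution operators (Lemma 1). The stacks, the shifts and the array all disappear, and the joint law of restarted walks never has to be considered. For this reason attractiveness of the semigroup is enough. For Markov processes on general partially ordered sets, that is a weaker property than having a simultaneous monotone coupling [6].

The subadditive ergodic theorem is replaced by a short second moment argument (Lemma 2). That argument goes back to Kesten [11] and Hammersley [7], and we prove the version we need. The same lemma also performs the transfer from the count to the position. Apart from basic measure theory, the only limit theorem we quote is the strong law for integrable i.i.d. variables.

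## 2. Proof

It suffices to treat $i=1$. Indeed, $1-\xi$ is again an attractive environment, and $W$ is the walk driven by it with $\alpha(0,\cdot)$ and $\alpha(1,\cdot)$ exchanged. So let $\xi_0=\bar1$.

### The embedded chain

Fix $\lambda>\max_i\sum_{z\ne0}\alpha(i,z)$. Let $p_i$ be the probability distribution on $\mathbb Z^d$ with $p_i(z)=\alpha(i,z)/\lambda$ for $z\neq0$. Its mean is $u_i/\lambda$.

Take a Poisson process $(N_t)$ of rate $\lambda$ with points $J_1<J_2<\cdots$, and variables $Y_k^i$ of law $p_i$ for $k\ge1$, $i\in\{0,1\}$. All of these are independent of each other and of $\xi$. Put $J_0=0$, $S_0=0$, $R_0=0$ and
$$b_k=\xi_{J_k}(S_{k-1}),\qquad S_k=S_{k-1}+Y_k^{b_k},\qquad R_k=R_{k-1}+b_k .$$
Then $W_t=S_{N_t}$ is the required walk, and $R_n$ counts how many of the first $n$ steps are taken from occupied sites.

For bounded measurable $h$ on $\Omega\times\mathbb Z^d\times\mathbb N_0$, define
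$$
\begin{aligned}
Kh(\eta,x,r)&=\int_0^\infty\lambda e^{-\lambda t}\,P_t[h(\cdot,x,r)](\eta)\,dt,\\
A_ih(\eta,x,r)&=\sum_zp_i(z)\,h(\eta,x+z,r+i),\qquad i=0,1,\\
Th(\eta,x,r)&=A_{\eta(x)}h(\eta,x,r).
\end{aligned}
$$
The triple $Z_k=(\xi_{J_k},S_k,R_k)$ is a Markov chain with transition operator $KT$: the environment runs for an independent exponential time, and then the walker steps.

The operators $K,A_0,A_1$ preserve pointwise inequalities, and **they commute**. This is because $K$ acts only on $\eta$, while $A_0$ and $A_1$ are convolutions in $(x,r)$.

### Two lemmas

**Lemma 1.** *Let $R'$ be an independent copy of $R$. For all $m,n\geq 0$ and every increasing $f:\mathbb N_0\to\mathbb R$,*
$$\mathbb E f(R_{m+n})\le\mathbb E f(R_m+R'_n).$$

*Proof.* Call $h$ *good* if it is increasing in $\eta$ and $A_0h\le A_1h$. We claim that if $h$ is good, then so are $Kh$ and $Th$.

The function $Kh$ is increasing in $\eta$ by attractiveness, and $A_0Kh=KA_0h\le KA_1h=A_1Kh$.

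For $Th$, note that $A_0h\le Th\le A_1h$ everywhere. Therefore
$$A_0Th\le A_0A_1h=A_1A_0h\le A_1Th .$$
Also, $Th$ is increasing in $\eta$, because for $\eta\le\eta'$,
$$A_{\eta(x)}h(\eta,x,r)\le A_{\eta(x)}h(\eta',x,r)\le A_{\eta'(x)}h(\eta',x,r).$$
This proves the claim.

Only the values of $f$ on $\{0,\dots,m+n\}$ matter, so we may take $f$ bounded. The function $h(\eta,x,r)=f(r)$ is good, since $f(r)\le f(r+1)$. Hence $(KT)^nh$ is good, and so
$$(KT)^nh(\eta,x,r)\le(KT)^nh(\bar1,x,r)=\mathbb Ef(r+R_n). \tag{1}$$
The equality holds by translation invariance. By the Markov property, $\mathbb Ef(R_{m+n})=\mathbb E[(KT)^nh(Z_m)]$, and (1) bounds this by $\mathbb Ef(R_m+R_n')$. ∎

**Lemma 2.** *Let $X_0=0,X_1,X_2,\dots$ be random vectors with $|X_{n+1}-X_n|\le C$ for a constant $C$. Suppose that*
$$\mathbb E|X_{2n}|^2\le2\,\mathbb E|X_n|^2+2\,|\mathbb EX_n|^2\qquad\text{for all }n. \tag{2}$$
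*Then $(X_n-\mathbb EX_n)/n\to0$ almost surely.*

*Proof.* Put $\tilde X_n=X_n-\mathbb EX_n$ and $q_n=\mathbb E|X_n/n|^2\in[0,C^2]$. Inequality (2) can be rewritten as
$$\mathbb E|\tilde X_n/n|^2\le2(q_n-q_{2n}).$$
Along $n=m,2m,4m,\dots$ the right side telescopes, so
$$\mathbb E\sum_{k\ge0}\Big|\frac{\tilde X_{m2^k}}{m2^k}\Big|^2\le2C^2 .$$
Hence, almost surely, $\tilde X_{m2^k}/(m2^k)\to0$ as $k\to\infty$ for every $m\geq 1$.

Fix an integer $M\geq 1$. For $n\ge M$, choose $k$ with $M\le n/2^k<2M$ and let $m=\lfloor n/2^k\rfloor$. Then $0\le n-m2^k< 2^k\le n/M$, so
$$\frac{|\tilde X_n|}{n}\le\frac{|\tilde X_{m2^k}|}{m2^k}+\frac{2C}{M}.$$
As $n\to\infty$, we have $k\to\infty$ while $m$ stays below $2M$. Thus $\limsup_n|\tilde X_n|/n\le2C/M$ almost surely. Let $M\to\infty$. ∎

### Proof of the theorem

**The count.** Lemma 1 with $f(r)=r$ shows that $a_n=\mathbb ER_n\in[0,n]$ is subadditive. So $a_n\le\lfloor n/m\rfloor a_m+m$ for all $m,n\geq 1$, which gives
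$$a_n/n\to\rho_1:=\inf_{m\geq 1} a_m/m\in[0,1].$$
Lemma 1 with $f(r)=r^2$ and $m=n$ is exactly (2) for $X_n=R_n$. By Lemma 2,
$$R_n/n\to\rho_1\quad\text{almost surely.} \tag{3}$$

**The position.** Write the $k$th step as $Y_k^{b_k}=G_k+\sigma_kD_k$, where
$$G_k=\tfrac12(Y^1_k+Y^0_k),\qquad D_k=\tfrac12(Y_k^1-Y_k^0),\qquad\sigma_k=2b_k-1\in\{-1,1\}.$$
By (3), $\frac1n\sum_{k\le n}\sigma_k\to2\rho_1-1$ almost surely. For $L\in\mathbb N$, put
$$D_k^L=D_k\mathbf 1_{\{|D_k|\le L\}},\qquad X_n=\sum_{k\le n}\sigma_k\,(D_k^L-\mathbb ED_1^L).$$
The vector $D_k$ is independent of $(\sigma_1,\dots,\sigma_k,D_1,\dots,D_{k-1})$, so the summands of $X_n$ are centred and orthogonal. They are bounded, and they all have the same second moment because $\sigma_k^2=1$. Thus (2) holds with equality, and Lemma 2 gives $X_n/n\to0$ almost surely. Together with the strong law for the i.i.d. variables $|D_k-D_k^L|$, this gives, almost surely,
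$$\limsup_{n\to\infty}\Big|\frac1n\sum_{k\le n}\sigma_kD_k-(2\rho_1-1)\,\mathbb ED_1\Big|\le2\,\mathbb E|D_1-D_1^L| .$$
The right side tends to $0$ as $L\to\infty$. Using the strong law for $(G_k)$ and $N_t/t\to\lambda$, we obtain
$$\frac{W_t}{t}=\frac{N_t}{t}\cdot\frac{S_{N_t}}{N_t}\longrightarrow\lambda\big(\mathbb EG_1+(2\rho_1-1)\mathbb ED_1\big)=\rho_1u_1+(1-\rho_1)u_0=:v$$
almost surely.

**Convergence in $L^1$.** We have
$$|W_t|/t\le H_t:=\frac1t\sum_{k\le N_t}\big(|Y_k^0|+|Y_k^1|\big).$$
Let $c=\lambda\,\mathbb E(|Y^0_1|+|Y^1_1|)<\infty$. Then $\mathbb EH_t=c$ for all $t>0$, and $H_t\to c$ almost surely. Fatou's lemma, applied to $H_t+|v|-|W_t/t-v|\ge0$, gives
$$c+|v|\le c+|v|-\limsup_{t\to\infty}\mathbb E|W_t/t-v| .$$
Hence $W_t/t\to v$ in $L^1$. ∎

## References

1. L. Avena, F. den Hollander and F. Redig, Law of large numbers for a class of random walks in dynamic random environments, *Electron. J. Probab.* 16 (2011), 587–617.
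2. S. A. Bethuelsen, The contact process as seen from a random walk, arXiv:1607.03410.
3. S. A. Bethuelsen and M. Heydenreich, Law of large numbers for random walks on attractive spin-flip dynamics, *Stochastic Process. Appl.* 127 (2017); arXiv:1411.3581.
4. O. Blondel, M. R. Hilário and A. Teixeira, Random walks on dynamical random environments with nonuniform mixing, *Ann. Probab.* 48 (2020), 2014–2051.
5. G. Conchon-Kerjan and T. Palaniappan, Law of large numbers for a random walk on dynamic environments with drift, arXiv:2605.26869 (2026).
6. P. Dai Pra, P.-Y. Louis and I. G. Minelli, Realizable monotonicity for continuous-time Markov processes, *Stochastic Process. Appl.* 120 (2010), 959–982.
7. J. M. Hammersley, Postulates for subadditive processes, *Ann. Probab.* 2 (1974), 652–680.
8. F. den Hollander and R. dos Santos, Scaling of a random walk on a supercritical contact process, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014); arXiv:1209.1511.
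9. M. Holmes and T. S. Salisbury, Random walks in degenerate random environments, *Canad. J. Math.* 66 (2014); arXiv:1105.5105.
10. M. Holmes and T. S. Salisbury, The velocity is deterministic in random walk in 2-valued i.i.d. random environment, arXiv:2610.40464 (2026).
11. H. Kesten, contribution to the discussion of J. F. C. Kingman, Subadditive ergodic theory, *Ann. Probab.* 1 (1973), no. 6.
12. T. M. Liggett, An improved subadditive ergodic theorem, *Ann. Probab.* 13 (1985), 1279–1285.
13. F. Redig and F. Völlering, Random walks in dynamic random environments: a transference principle, *Ann. Probab.* 41 (2013), 3157–3180.
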